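\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.6em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A (Automaticity of virtual braid groups)}
\newtheorem*{theoremB}{Theorem B (Exact synchronization of combing)}
\newtheorem*{theoremC}{Theorem C (Amalgamation of exact retractions)}

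\newcommand{\VB}{\mathrm{VB}}
\newcommand{\KVB}{\mathrm{KVB}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\sm}{\smallsetminus}

\title[Virtual braid groups are automatic]{Virtual Braid Groups:\\ Flip Graphs, Exact Clocks, and Automatic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we construct a synchronous automatic structure on the virtual braid group $\VB_n$. For fixed $n$ it solves the word problem, and decides whether a virtual braid is classical, in quadratic time.

The group $\VB_n$ has a finite-index Artin subgroup assembled by repeated amalgamation from products of braid groups and affine braid groups. We model the pieces by flip graphs of punctured discs and spheres, and retract onto parabolic subgraphs by combing along an arc. Combing is then given a clock with an exactness property: if two adjacent triangulations comb to different triangulations, the two combings take precisely the same time.

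Along a path in a Bass--Serre tree, two neighbouring normal forms can therefore fall out of step only once. The construction applies to a class of Artin groups that we call of strand type, and it also shows that the virtual Artin groups of type $\mathsf B_n$ are automatic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The automaticity problem for virtual braids}
Let $\VB_n$ be the virtual braid group on $n$ strands, introduced by Kauffman \cite{Kauffman}. It contains the classical braid group $\Br_n$ and splits as
\[
  \VB_n=\KVB_n\rtimes\mathfrak S_n .
\]
By work of Rabenda and of Bardakov--Bellingeri \cite{BB}, the factor $\KVB_n$ is an Artin group with generators $\sigma_{ij}$, $1\le i\ne j\le n$, and relations
\[
  \sigma_{ij}\sigma_{kl}=\sigma_{kl}\sigma_{ij},\qquad
  \sigma_{ij}\sigma_{jk}\sigma_{ij}=\sigma_{jk}\sigma_{ij}\sigma_{jk},
\]
where different letters denote different indices. Bellingeri, Paris and Thiel extended this picture to the virtual Artin group $\VA[\Gamma]$ of any Coxeter graph \cite{BPT}.

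Classical braid groups are automatic \cite[Chapter~9]{ECHLPT}, so their word problem can be solved in quadratic time. The word problem in $\VB_n$ was solved by Godelle--Paris \cite{GP}, and again by Bellingeri--Cisneros de la Cruz--Paris \cite{BCP}. Chterental then gave an algorithm running in time $O(\ell^3n)$ on words of length $\ell$ \cite{Chterental}. To our knowledge this is the best published bound, and it has remained open whether $\VB_n$ is automatic for $n\ge4$.

The question is an instance of the general automaticity problem for Artin groups \cite{CharneyProblems}. Positive answers are known in spherical type \cite{Charney}, in type $\widetilde{\mathsf A}$ \cite{CP}, in large type \cite{HR} and in FC type \cite{HO}. The large-type case covers $n\le3$. For $n\ge4$, the group $\KVB_n$ has commuting generators and parabolic subgroups of type $\widetilde{\mathsf A}_2$, and it belongs to none of these classes. The criterion of Haettel--Huang \cite{HH} also fails, because $\sigma_{12},\sigma_{34},\sigma_{21},\sigma_{43}$ form a square of commutations without a diagonal.

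The natural approach is through amalgamated products, as in the work of Baumslag--Gersten--Shapiro--Short \cite{BGSS}, Altobelli--Charney \cite{AC} and Hermiller--Holt--Rees--Susse \cite{HHRS}. Multiplying a normal form by a generator sends a carry through its syllables. Two things must be controlled: the carry must stay bounded, and the resulting changes in syllable length must not add up. A bounded change in each syllable is not enough for the second requirement, since there are arbitrarily many syllables.

We obtain the first bound from the combing of triangulations due to Hatcher \cite{Hatcher} and Mosher \cite{Mosher}, which is $1$-Lipschitz on flip graphs \cite[Section~3]{DP}. For the second we construct a clock for combing whose error is zero whenever the carry survives.

\subsection{Main theorem}
Artin groups of \emph{strand type} are defined in Definition~\ref{def:strand}. Each generator joins two strands or caps off one strand, and each relation is dictated by how two generators meet. The class contains $\KVB_n$, the right-angled Artin groups, and the Artin groups of types $\mathsf A$, $\mathsf B$, $\widetilde{\mathsf A}$ and $\widetilde{\mathsf C}$. It is closed under deleting generators and under deleting relations.

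\begin{theoremA}
Every Artin group of strand type has a synchronous automatic structure with uniqueness in which all standard parabolic subgroups are rational. Consequently, for every $n\ge2$, the groups $\VB_n$ and $\VA[\mathsf B_n]$ and all their finite-index subgroups are automatic. For fixed $n$, the word problem in $\VB_n$ and the membership problem for $\Br_n\le\VB_n$ are solvable in time $O(\ell^2)$.
\end{theoremA}

\subsection{Combing and exact clocks}
Let $e$ be an oriented arc on a marked surface. Given a triangulation $\delta$, flip the first arc crossed by $e$, and repeat until $e$ belongs to the triangulation. Call the result $r(\delta)$.

The number of flips is not a suitable measure of time. If $\delta$ and $\delta'$ differ in a quadrilateral, then each time $e$ cuts a corner of that quadrilateral one of the two combings makes an extra flip. Mosher synchronized his normal forms by treating separately the stretches on which combing performs a Dehn twist \cite{Mosher}, and we use the same idea. We view flips as moves of Rauzy induction \cite{Rauzy}, group them into runs as in Zorich's acceleration \cite{Zorich}, and count runs and full revolutions within runs. A further correction discards boundedly many runs and removes the error at the terminal point of $e$.

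\begin{theoremB}
Each combing sequence can be reparametrized, with steps of bounded size, as a sequence $\rho(\delta)$ from $r(\delta)$ to $\delta$ with the following property. If $\delta$ and $\delta'$ differ by a flip, then $\rho(\delta)$ and $\rho(\delta')$ synchronously fellow travel, and either $r(\delta)=r(\delta')$, or $r(\delta)$ and $r(\delta')$ differ by a flip and $\rho(\delta)$ and $\rho(\delta')$ have equal length.
\end{theoremB}

\subsection{From exact clocks to automatic structures}
Let $A$ be an Artin group of strand type with standard generating set $S$. We glue the flip graphs of its free-of-infinity parabolic subgroups into one graph $\GG$, which has a subgraph $\GG_X$ for each $X\subseteq S$. An \emph{exact retraction} of $\GG_X$ onto $\GG_{X\sm u}$ is a regular family of paths with the properties in Theorem~B. Any number of exact retractions can be composed without increasing the fellow-travelling constant beyond a fixed bound, because an edge can be collapsed only once.

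\begin{theoremC}
A coherent system of exact retractions on the free-of-infinity subsets of $S$ extends to a coherent system on all subsets of $S$.
\end{theoremC}

Removing the generators one at a time then yields the normal forms of Theorem~A.

Section~\ref{sec:strand} introduces strand type and the surface models, and Section~\ref{sec:graph} builds $\GG$. Theorem~B is proved in Section~\ref{sec:clock}, Theorem~C in Section~\ref{sec:retractions}, and Theorem~A in Section~\ref{sec:automatic}. Appendix~\ref{app:regular} checks that the reparametrized combings form a regular language.

\section{Strand labellings and surface realizations}\label{sec:strand}

\subsection{Parabolic subgroups and automatic structures}
Let $A$ be the Artin group of a Coxeter matrix $(m_{st})$ on a finite set $S$, and put $A_X=\langle X\rangle$ for $X\subseteq S$. We write $X\sm s$ for $X\sm\{s\}$. By van der Lek \cite[Chapter~II, Theorem~4.13]{vdL}, $A_X$ is the Artin group of the restricted matrix, and
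\begin{equation}\label{eq:vdL}
  A_X\cap A_Y=A_{X\cap Y}.
\end{equation}
Call $X$ \emph{complete} if it is free of infinity, that is, if $m_{st}<\infty$ for all $s,t\in X$. If $s,t\in X$ and $m_{st}=\infty$, the presentations give
\begin{equation}\label{eq:amalgam}
  A_X=A_{X\sm s}*_{A_{X\sm\{s,t\}}}A_{X\sm t}.
\end{equation}

\begin{convention}[Automaticity]
An automatic structure on a group is a regular language over a finite generating alphabet that maps onto the group, and in which words ending a generator apart synchronously fellow travel \cite[Theorem~2.3.5]{ECHLPT}. Letters may represent the identity. The structure has \emph{uniqueness} if the map is bijective. A subgroup is \emph{rational} if the words representing its elements form a regular language.
\end{convention}

\subsection{Strand type}
Let $I$ be a finite set of \emph{strands}. Each strand $i$ has two \emph{sides} $i^+$ and $i^-$.

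\begin{definition}[Strand labelling]\label{def:strand}
A strand labelling assigns to each $s\in S$ a set $\partial s$, consisting of one side or of two sides of different strands. We say that $s$ \emph{uses} the strands to which these sides belong. Whenever $s\ne t$ and $m_{st}<\infty$, we require that $\partial s\cap\partial t=\varnothing$ and that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s$ and $t$ use no common strand, and $m_{st}=2$.
\item They use exactly one common strand, $|\partial s|=|\partial t|=2$, and $m_{st}=3$.
\item They use exactly one common strand, $\{|\partial s|,|\partial t|\}=\{1,2\}$, and $m_{st}=4$.
\end{enumerate}
Nothing is required when $m_{st}=\infty$. The group $A$ is of \emph{strand type} if such a labelling exists.
\end{definition}

\begin{proposition}[Virtual Artin kernels]\label{prop:virtual}
For $\Gamma=\mathsf A_{n-1}$ or $\mathsf B_n$, the group $\VA[\Gamma]$ has a finite-index subgroup that is an Artin group of strand type. For $\VA[\mathsf A_{n-1}]=\VB_n$ this subgroup is $\KVB_n$, and $\Br_n$ is a standard parabolic subgroup of it.
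\end{proposition}

\begin{proof}
Let $W$ be the Coxeter group of $\Gamma$. By \cite[Proposition~2.1 and Theorem~2.3]{BPT}, $\VA[\Gamma]=K\rtimes W$, where $K$ is an Artin group with one generator for each root. The label of two distinct roots is $m_{st}$ if they have the form $w\alpha_s,w\alpha_t$ with $w\in W$ and $\alpha_s,\alpha_t$ simple, and it is $\infty$ otherwise. The simple roots generate the classical Artin group \cite[Corollary~2.4]{BPT}.

Up to positive scalars, each root is $\pm\varepsilon_i\pm\varepsilon_j$ with $i\ne j$, or $\pm\varepsilon_i$. Label it by $\{i^\pm,j^\pm\}$ or $\{i^\pm\}$, with the same signs. Pairs of simple roots satisfy Definition~\ref{def:strand}. Since $W$ acts by signed permutations, so do their translates.
\end{proof}

From now on $A$ is of strand type, with a fixed labelling.

\subsection{Surface realizations}
For each strand $i$ take an oriented disc with one interior marked point and two marked points on the boundary. We call it a \emph{tile}, call its boundary marked points \emph{poles}, and name its two boundary segments $i^+$ and $i^-$. A \emph{cap} is a disc with one interior and one boundary marked point. Interior marked points of tiles and caps are called \emph{punctures}.

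Let $X$ be complete, so that the sets $\partial s$, $s\in X$, are disjoint. Form an oriented surface $\Sigma_X$ from all the tiles as follows. If $\partial s$ has two elements, glue those sides together. If it has one element, glue a cap along that side, identifying the two poles. Let $e_s$ be the resulting arc. We orient $e_s$ by orienting one side in $\partial s$, independently of $X$.

By Definition~\ref{def:strand}, every component of $\Sigma_X$ has one of four shapes. We list each with the Coxeter type of the corresponding generators.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item A chain of $k\ge1$ tiles: a disc with two poles, of type $\mathsf A_{k-1}$.
\item A chain of $k\ge1$ tiles with one cap: a disc with one pole, of type $\mathsf B_k$.
\item A chain of $k\ge2$ tiles with two caps: a sphere with one pole, of type $\widetilde{\mathsf C}_k$.
\item A cycle of $k\ge3$ tiles: a sphere with two poles, of type $\widetilde{\mathsf A}_{k-1}$.
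\end{enumerate}
Cutting $\Sigma_X$ along $e_s$, and discarding the cap if $s$ has one, gives $\Sigma_{X\sm s}$.

Mapping classes preserve the orientation and the set of marked points, and fix the boundary pointwise. Let $s$ act on the union of the two pieces adjacent to $e_s$: by the half twist of their punctures if both are tiles, and by the full twist if one is a cap.

\begin{theorem}[Classical surface models]\label{thm:models}
For complete $X$, these twists embed $A_X$ in $\Mod(\Sigma_X)$, as a direct product over the components. In shapes \textup{(I)--(III)} the factor is the group of all mapping classes fixing each pole and each cap puncture. In shape \textup{(IV)}, the group of classes fixing each pole is the semidirect product of the factor with the rotation group of order $k$. The group $A_X$ is torsion-free.
\end{theorem}

\begin{proof}
Shape (I) is the mapping class description of the braid group \cite[Chapter~9]{FM}. The other three are given in \cite[Section~2]{CC}, following \cite{Allcock,KP}. In each shape the factor is isomorphic to a subgroup of a braid group.
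\end{proof}

\section{Separators and the global flip graph}\label{sec:graph}

An \emph{arc} is a simple path between marked points, up to isotopy, which is not isotopic to a point or to a boundary segment. A \emph{triangulation} is a maximal system of disjoint arcs. Self-folded triangles are allowed.

Let $\FF_X$ be the flip graph of $\Sigma_X$. Its vertices are the triangulations, and an edge is the system of arcs common to two triangulations that differ by a flip. We call vertices and edges \emph{cells}. The graph $\FF_X$ is connected \cite{Hatcher}. By Theorem~\ref{thm:models}, $A_X$ has finitely many orbits of cells. It acts freely on vertices, since the stabilizer of a triangulation is finite. The cells containing $e_s$ form a copy of $\FF_{X\sm s}$. We thus regard $\FF_Y$ as a subgraph of $\FF_X$ for all $Y\subseteq X$.

A \emph{separator} of $\Sigma_X$ is an arc joining the two poles in shape (I) or (IV), a loop at the pole enclosing the cap puncture in shape (II), or a loop at the pole separating the two cap punctures in shape (III).

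\begin{lemma}[Orbits of separators]\label{lem:separators}
Let $X$ be complete.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every separator lies in the $A_X$-orbit of exactly one $e_s$.
\item The stabilizer of $e_s$ in $A_X$ is $A_{X\sm s}$, and it preserves the orientation of $e_s$.
\item The separators disjoint from $e_s$ and different from it are the separators of $\Sigma_{X\sm s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work in one component. Let $G$ be its group of mapping classes fixing poles and cap punctures. An element of $G$ preserving $e_s$ either fixes its two distinct endpoints or preserves the side containing a given cap puncture. It therefore preserves the orientation of $e_s$ and comes from the cut surface. Theorem~\ref{thm:models}, applied to $X\sm s$, shows that the stabilizer of $e_s$ in $G$ is $A_{X\sm s}$. This proves (b).

In shapes (I)--(III), a separator cuts the component into two discs. Its orbit is determined by the number of tile punctures in the disc containing a chosen end of the chain, and each possible number is realized by exactly one $e_s$. In shape (IV), $G$ is transitive on separators, the rotation group is simply transitive on the $e_s$, and the stabilizers lie in $A_X$. This gives (a).

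For (c), an arc in a cut piece of shape (I) is a separator of $\Sigma_X$ exactly when it joins the two poles of the piece. In a piece of shape (II), it is a separator exactly when it is a loop enclosing the cap puncture. The interior of a cap contains no further separator.
\end{proof}

Let $\FF_Y^\circ$ be the set of cells of $\FF_Y$ containing no separator of $\Sigma_Y$.

\begin{lemma}[Decomposition by support]\label{lem:support}
For complete $X$, the set of cells of $\FF_X$ is
\[
  \bigsqcup_{Y\subseteq X}A_X\times_{A_Y}\FF_Y^\circ .
\]
\end{lemma}

\begin{proof}
If a cell contains a separator, some translate of it lies in some $\FF_{X\sm s}$. By induction, every cell is a translate of a cell in some $\FF_Y^\circ$. By Lemma~\ref{lem:separators}(c), the separators of $\Sigma_X$ in a cell of $\FF_Y^\circ$ are exactly the $e_s$ with $s\in X\sm Y$. Suppose $g\in A_X$ carries a cell of $\FF_Y^\circ$ to a cell of $\FF_{Y'}^\circ$. Part (a) of that lemma shows that $Y=Y'$ and that $g$ fixes each of these $e_s$. Part (b) and \eqref{eq:vdL} then give $g\in A_Y$.
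\end{proof}

\begin{definition}[Global flip graph]
The graph $\GG$ has set of cells
\[
  \bigsqcup_{Y\subseteq S\text{ complete}}A\times_{A_Y}\FF_Y^\circ .
\]
The \emph{support} of $[g,x]$, with $x\in\FF_Y^\circ$, is $Y$. If $x$ is an edge with an endpoint $hx_0$, where $h\in A_Y$ and $x_0\in\FF_Z^\circ$, then the corresponding endpoint of $[g,x]$ is $[gh,x_0]$. For any $X\subseteq S$, let $\GG_X$ be the subgraph of cells $[g,x]$ with support in $X$ and $g\in A_X$.
\end{definition}

Lemma~\ref{lem:support} shows that incidence is well defined and that $\GG_X=\FF_X$ for complete $X$.

\begin{proposition}[Parabolic subgraphs]\label{prop:graph}
The following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $\GG$ is connected and locally finite. The group $A$ acts freely on its vertices, with finitely many orbits of cells. The subgraph $\GG_\varnothing$ is finite and nonempty.
\item A cell lies in a translate of $\GG_X$ if and only if its support is contained in $X$. The translates $g\GG_X$ and $h\GG_X$ are equal if $gA_X=hA_X$, and disjoint otherwise.
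\item $\GG_X\cap\GG_Y=\GG_{X\cap Y}$. A cell of $\GG_Y$ with support in $X$ lies in $g\GG_{X\cap Y}$ for some $g\in A_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Properties (G2) and (G3) follow from the definition and \eqref{eq:vdL}. Freeness and finiteness of orbits are inherited from the $\FF_Y$, and together they imply local finiteness. The connected graph $\FF_{\{s\}}$ contains $\GG_\varnothing$ and $s\GG_\varnothing$. Hence all translates of $\GG_\varnothing$ lie in one component. Every translate of every $\FF_Y$ meets that component.
\end{proof}

\section{Combing, slides, and the exact clock}\label{sec:clock}

Fix a triangulable oriented marked surface $\Sigma$ and an oriented arc $e$. Give the complement of the marked points a complete finite-area hyperbolic metric with geodesic boundary, and represent arcs by geodesics. Let $D$ be twice the number of arcs and boundary segments in a triangulation. All constants in this section depend only on $\Sigma$.

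\begin{convention}[Polygons]
A polygon is an open complementary disc of a system of arcs. Letters such as $v,a,b$ name its corners. Different corners may lie at the same marked point, and different sides may be the same arc.
\end{convention}

\subsection{Combing and slides}

\begin{lemma}[The first crossed side]\label{lem:first}
If $e\notin\delta$, then $e$ starts in a corner $v$ of a triangle $vab$ of $\delta$ and first crosses the side $ab$. This side is not the same arc as $va$ or $vb$, so it can be flipped.
\end{lemma}

\begin{proof}
Only the second sentence needs proof. Suppose $ab$ is glued to $vb$. Since $\Sigma$ is oriented, the gluing is the fold fixing $b$. Let $q$ be the first point where $e$ meets $ab$. Then $e$ re-enters the triangle through $vb$, inside the region $vqb$ cut off by its first segment. It cannot cross itself, and it cannot end at an endpoint of the side it has just crossed. So it leaves through $ab$ and re-enters the same region. This repeats forever, whereas $e$ crosses $\delta$ finitely often.
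\end{proof}

Put $\delta_0=\delta$. As long as $e\notin\delta_i$, let $f_i$ be the first arc of $\delta_i$ crossed by $e$, and obtain $\delta_{i+1}$ by flipping it. Set $\lambda_i=\delta_i\sm f_i$.

The system $\lambda_i$ has one quadrilateral $Q_i$. Name its corners $v,a,c,b$ in cyclic order, with $e$ starting at $v$, $a$ on the left of $e$ and $b$ on its right. The flip replaces $f_i=ab$ by $vc$. Either $e=vc$ and the process stops, or $e$ leaves $Q_i$ through $cb$ or $ac$, and that side is $f_{i+1}$.

If $e$ leaves through $cb$, then $\lambda_{i+1}$ is obtained from $\lambda_i$ by replacing $cb$ with $vc$. We regard this as \emph{moving} one end of the arc $cb$ from $b$ to $v$ along the side $vb$. We call this \emph{slide $i$}. It is a \emph{right slide}, with \emph{pivot} $vb$ and \emph{free side} $va$. The sides of $Q_{i+1}$ at $v$ are then $vc$ and $vb$. Left slides are symmetric. Arcs and their ends keep their identities under slides. By Lemma~\ref{lem:first}, the moved arc is never the pivot.

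\begin{lemma}[Termination]\label{lem:termination}
The process stops at a triangulation $r(\delta)=\delta_N$ containing $e$. An arc of $\lambda_i$ is crossed by $e$ if and only if it is moved by some slide $j\ge i$.
\end{lemma}

\begin{proof}
In a right slide, $vc$ is homotopic to the segment of $e$ from $v$ to its first crossing with $cb$, followed by the part of $cb$ leading to $c$. Push the first segment off $e$. This shows that $vc$ meets $e$ fewer times than $cb$ does. Hence the number of crossings of $e$ with $\lambda_i$ strictly decreases, and the process stops. A slide only moves an arc crossed by $e$, and no arc of $\lambda_{N-1}\subseteq\delta_N$ is crossed. This gives the second assertion.
\end{proof}

\subsection{Runs and ticks}
A \emph{run} is a maximal sequence of consecutive slides that are all left or all right. The slides of a run have the same pivot.

\begin{definition}[Clock]\label{def:clock}
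Consider the free side of the first slide of a run. Its end at the corner $v$ is the \emph{mark} of the run. The run is \emph{active} if $e$ crosses this side. Give one \emph{tick} to the first slide of each active run, and one tick to each slide that moves the mark of its own run. A slide may receive both. For $0\le i\le N$, let
\[
  \theta(i)=\text{the number of ticks given to slides with index at least }i .
\]
\end{definition}

\begin{lemma}[Bounded gaps]\label{lem:gaps}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item In a run with more than $D$ slides, the mark is moved exactly once in any $M$ consecutive slides. Here $M\le D$ is determined by $\lambda_i$, $e$ and the pivot at any one slide $i$ of the run.
\item At most $D+2$ runs are inactive.
\item A sequence of consecutive slides without a tick has length at most $D(D+3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a right run. Let $p$ and $p'$ be the ends of the pivot at $b$ and at $v$. Order the ends around each marked point in the rotational direction that leads from $p$ into $Q_i$. At $v$, this direction leads from $Q_i$ to $p'$. Each slide removes the successor of $p$ and reinserts it as the predecessor of $p'$. It does not otherwise change the order. At the start of the run, the predecessor of $p'$ is the mark.

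In a run with more than $D$ slides, some end is moved twice. Then $p'$ follows $p$ at the same marked point. The set of ends strictly between $p$ and $p'$ is the same throughout the run, it contains the mark, and every slide rotates it by one place. Let $M$ be its size.

(b) For $k\ge3$, the free side at the start of the $k$th run is the pivot of run $k-1$. This is the arc moved by the last slide of run $k-2$. If the $k$th run is inactive, Lemma~\ref{lem:termination} shows that this arc is never moved again. Different inactive runs with $k\ge3$ therefore determine different arcs.

(c) Such a sequence contains the first slide of no active run. By (b) it meets at most $D+3$ runs, and by (a) it contains at most $D$ slides of each.
\end{proof}

\subsection{Adjacent triangulations}

\begin{proposition}[Comparison of clocks]\label{prop:comparison}
Let $\delta$ and $\delta'$ differ by a flip. Denote their combing sequences by $\delta_0,\dots,\delta_N$ and $\delta'_0,\dots,\delta'_{N'}$, and their clocks by $\theta$ and $\theta'$.
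\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\delta_N\ne\delta'_{N'}$, then they differ by flipping an arc other than $e$, we have $\theta(0)=\theta'(0)$, and $N=0$ if and only if $N'=0$.
\item For every $i$ there is $j$ such that $\delta_i$ and $\delta'_j$ are at most two flips apart and $|\theta(i)-\theta'(j)|$ is bounded by a constant.
\end{enumerate}
\end{proposition}

\begin{proof}
There is nothing to prove if $e\in\delta\cap\delta'$. Suppose $e$ starts inside the quadrilateral in which $\delta$ and $\delta'$ differ. One diagonal, say the one in $\delta$, issues from the starting corner. Then $e$ first crosses the other diagonal, so $\delta'_1=\delta_0$. We say that the sequences \emph{merge} when they reach a common triangulation, and we return to this situation at the end.

Call $(i,j)$ a \emph{stage} if $\delta_i$ and $\delta'_j$ differ by a flip and $e$ starts in the interior of a triangle $vab$ common to both. In the remaining case $(0,0)$ is a stage. At a stage, let $P$ be the quadrilateral in which the triangulations differ, and let $f=ab$. By Lemma~\ref{lem:first}, the polygon of $\delta_i\cap\delta'_j$ beyond $f$ is either a second triangle or $P$.

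\smallskip
\noindent\emph{Case 1: it is a triangle.} Both sequences flip $f$, and the results still differ in $P$. Either both stop, or they perform the same slide of a common arc and $(i+1,j+1)$ is a stage.

\smallskip
\noindent\emph{Case 2: it is $P$.} Removing $f$ from $\delta_i\cap\delta'_j$ gives a pentagon with corners $v,a,c,d,b$ in cyclic order. We may assume that $\delta_i$ contains $ad$ and $\delta'_j$ contains $cb$. Up to reflecting the pentagon and exchanging the two sequences, there are three possibilities.
\begin{enumerate}[label=\textup{(2\alph*)}]
\item \emph{$e$ leaves through $db$.} The diagonals of the pentagon become $vd,ad$ in $\delta_{i+1}$, and $vd,vc$ in $\delta'_{j+2}$. So $(i+1,j+2)$ is a stage, with quadrilateral $vacd$. The first sequence makes one right slide, taking $db$ to $vd$. The second makes two right slides, taking $cb$ to $vc$ and then $db$ to $vd$.
\item \emph{$e$ ends at $d$.} The same two triangulations are reached, now with $vd=e$, and both sequences stop. The first makes no further slide. The second makes one, taking $cb$ to $vc$.
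\item \emph{$e$ leaves through $cd$.} Both $\delta_{i+2}$ and $\delta'_{j+2}$ have the diagonals $vc,vd$, so the sequences merge.
\end{enumerate}

We claim that the two sequences receive equally many ticks between consecutive stages. In Cases 1 and (2a), all the slides involved have the same direction. The first slide of each sequence has the same pivot and the same free side, namely the two sides of the common triangle at $v$. By induction, a run begins at a stage in one sequence exactly when it does in the other. The two runs have the same mark, and either both are active or neither is.

Moreover, this mark is an end of a common arc or of a boundary segment. The slides of common arcs are identical in the two sequences and produce common arcs. The extra slide in (2a) takes a diagonal of the old quadrilateral to a diagonal of the new one, so it does not move the mark. Thus the mark is moved in one sequence exactly when it is moved in the other. This proves the claim.

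The extra slide in (2b) receives no tick. It moves a diagonal of $P$, and hence not the mark. If it begins a run, that run is inactive: $e$ crosses only $f$ and $cb$ in $\delta'_j$, and neither of these is the free side $va$.

If the sequences never merge, they therefore stop in Case 1 or (2b), and $\theta(i)=\theta'(j)$ at every stage. Their final triangulations differ by a flip and both contain $e$. This proves (a).

Suppose instead that they merge at $\delta_i=\delta'_j$. All later slides agree, and so do the ticks of all runs after the first run of the common tail. For that run the two marks may differ. If its part in the tail has more than $D$ slides, Lemma~\ref{lem:gaps}(a) shows that both marks are moved with the same period. Otherwise each is moved at most $D$ times in the tail. In either case
\[
  |\theta(i+k)-\theta'(j+k)|\le D+1\qquad(0\le k\le N-i).
\]
The step that produces the merge has at most two slides in each sequence. By the claim, $|\theta-\theta'|\le D+5$ at every earlier stage.

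Finally, every index of either sequence is within one of an index occurring in a stage, in the common tail, or in the final pair. A clock changes by at most two at each step. This proves (b).
\end{proof}

Define a sequence $\rho(\delta)$ as follows. If $N=0$, put $\rho(\delta)=(\delta)$, of length zero. Otherwise put
\begin{equation}\label{eq:route}
  \rho(\delta)=\bigl(\delta_N,\ \delta_{i(1)},\dots,\delta_{i(\theta(0))},\ \delta_0\bigr),
  \qquad i(k)=\max\{i:\theta(i)\ge k\},
\end{equation}
of length $\theta(0)+1$. Write $x_k$ for its $k$th term, counting from $0$, and let $x_k=\delta$ for $k$ beyond the length.

\begin{theorem}[Exact synchronization]\label{thm:sync}
Consecutive terms of $\rho(\delta)$ are a bounded number of flips apart. If $\delta$ and $\delta'$ differ by a flip, then the lengths of $\rho(\delta)$ and $\rho(\delta')$ differ by a bounded amount, and $x_k$ and $x'_k$ are at bounded distance for all $k$. Moreover, either $r(\delta)=r(\delta')$, or $r(\delta)$ and $r(\delta')$ differ by flipping an arc other than $e$ and the lengths are equal.
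\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gaps}(c), the steps are bounded and each $\delta_i$ is at bounded distance from $x_{\theta(i)}$. Conversely, for $k$ at most the length of $\rho(\delta)$, we have $x_k=\delta_i$ for some $i$ with $|\theta(i)-k|\le1$. Proposition~\ref{prop:comparison}(b) then places $x_k$ near a term of $\rho(\delta')$ whose index is boundedly close to $k$. Applying this in both directions bounds the difference of the lengths and the distance from $x_k$ to $x'_k$. The last assertion is Proposition~\ref{prop:comparison}(a).
\end{proof}

This is Theorem~B.

\section{Exact retractions and amalgamation}\label{sec:retractions}

\subsection{Routes and exact retractions}
A \emph{route} of length $k$ in $\GG$ is a sequence of vertices $(x_0,\dots,x_k)$, extended by $x_j=x_k$ for $j>k$. Its \emph{label} is the word whose letters are the $A$-orbits of the pairs $(x_{j-1},x_j)$, $1\le j\le k$. Since the action is free, a route is determined by its first vertex and its label. A word is \emph{composable} if each letter ends in the orbit of vertices where the next letter begins.

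A family of routes is \emph{regular} if its steps have bounded size and the labels of its routes of positive length form a regular language. Two routes are \emph{$K$-close} if their lengths differ by at most $K$ and their $j$th vertices are at distance at most $K$ for all $j$.

\begin{definition}[Exact retraction]\label{def:exact}
Let $u\in X\subseteq S$. An exact retraction $\rho_u^X$ assigns to each vertex $y$ of $\GG_X$ a route in $\GG_X$ from a vertex $r(y)\in\GG_{X\sm u}$ to $y$, subject to the following conditions.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item The assignment is $A_{X\sm u}$-equivariant, and the route has length zero exactly when $y\in\GG_{X\sm u}$.
\item The family of routes is regular.
\item There is $K$ such that, for every edge $yy'$ of $\GG_X$, the two routes are $K$-close. Moreover, either $r(y)=r(y')$, or $r(y)$ and $r(y')$ are joined by an edge of $\GG_{X\sm u}$ and the routes have equal length.
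\end{enumerate}
A system of exact retractions is \emph{coherent} if $\rho_u^X$ restricts to $\rho_u^Y$ on $\GG_Y$ whenever $u\in Y\subseteq X$.
\end{definition}

Translating $\rho_u^X$ by $g\in A$ gives a retraction of $g\GG_X$ onto $g\GG_{X\sm u}$. By (E1), it depends only on $gA_{X\sm u}$.

\begin{lemma}[Recognition]\label{lem:recognition}
If a route starts in $g\GG_{X\sm u}$ and has the label of a route of $\rho_u^X$, then it is the route that the translated retraction assigns to its last vertex.
\end{lemma}

\begin{proof}
We may take $g=1$ and assume the length is positive. By freeness the route is $h\rho_u^X(y)$ for some $h$ and $y$. Both $r(y)$ and $hr(y)$ lie in $\GG_{X\sm u}$, so $h\in A_{X\sm u}$ by (G2). Now apply (E1).
\end{proof}

\begin{lemma}[Composition]\label{lem:composition}
Let $\rho_0,\dots,\rho_k$ be translates of exact retractions, or identity retractions, with constant $K$ and steps of size at most $B$. Suppose that the target subgraph of $\rho_j$ lies in the domain of $\rho_{j-1}$ for $j\ge1$. Starting from a vertex of the domain of $\rho_k$, apply $\rho_k,\dots,\rho_0$ in turn and concatenate the routes. The resulting family satisfies \textup{(E3)} with constant $K+KB$, independently of $k$.
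\end{lemma}

\begin{proof}
Follow an edge through the retractions. If it is never collapsed, corresponding pieces have equal length and are $K$-close, and the final image is an edge of the last target.

Otherwise it is collapsed by a single $\rho_j$. The pieces with index less than $j$ coincide. The pieces with index $j$ are $K$-close. Those with larger index are $K$-close and have equal length. So the two concatenations stay within distance $K$ after a time shift of at most $K$, and this shift costs at most $KB$.
\end{proof}

\begin{proposition}[Complete subsets]\label{prop:complete}
For complete $X$ and $u\in X$, combing along $e_u$ with the parametrization \eqref{eq:route} defines an exact retraction $\rho_u^X$. These retractions are coherent.
\end{proposition}

\begin{proof}
The subgraph $\GG_{X\sm u}$ consists of the cells of $\FF_X$ containing $e_u$. Condition (E1) thus follows from Lemma~\ref{lem:separators}(b), and (E3) from Theorem~\ref{thm:sync}. Condition (E2) is Proposition~\ref{prop:regular}.

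If $\delta\in\FF_Y$ and $u\in Y$, then $e_u$ crosses none of the arcs $e_s$, $s\in X\sm Y$. Cutting along these arcs changes neither the flips nor the ticks. This gives coherence.
\end{proof}

\subsection{Amalgamation}

\begin{theorem}[Extension to all subsets]\label{thm:extension}
Every coherent system of exact retractions on the complete subsets of $S$ extends to a coherent system on all subsets of $S$.
\end{theorem}

\begin{proof}
Fix a total order on the pairs $\{s,t\}$ with $m_{st}=\infty$, and argue by induction on $|X|$. Suppose $X$ is not complete. Let $\{s,t\}$ be the first such pair in $X$, and put
\[
  Z_1=X\sm s,\qquad Z_2=X\sm t,\qquad C=X\sm\{s,t\}.
\]

\smallskip
\noindent\emph{The tree of graphs.}
Let $\TT$ be the Bass--Serre tree of \eqref{eq:amalgam} \cite[Section~I.4]{Serre}. To a vertex $V=gA_{Z_i}$ and an edge $E=gA_C$ attach the graphs $\GG(V)=g\GG_{Z_i}$ and $\GG(E)=g\GG_C$.

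No support contains both $s$ and $t$, so (G2) and (G3) give the following description. A cell of $\GG_X$ with support in $C$ lies in exactly one $\GG(E)$, and it lies in $\GG(V)$ exactly when $V$ is an endpoint of $E$. Every other cell lies in exactly one $\GG(V)$. For each endpoint $V$ of $E$, a translate of $\rho_t^{Z_1}$ or $\rho_s^{Z_2}$ gives a retraction $\rho_{V,E}$ of $\GG(V)$ onto $\GG(E)$.

For $Y\subseteq X$, let $\TT_Y$ be the union of the $A_Y$-translates of the closed base edge $A_C$. This is a subtree, because each generator in $Y$ fixes an endpoint of the base edge. By (G2) and (G3),
\begin{equation}\label{eq:subtree}
  E\subseteq\TT_Y\iff\GG(E)\cap\GG_Y\ne\varnothing .
\end{equation}

\smallskip
\noindent\emph{Construction.}
Fix $u\in X$ and put $\UU=\TT_{X\sm u}$. We attach a retraction $\rho_V$ of $\GG(V)$ to every vertex $V$.

If $V\notin\UU$, put $\rho_V=\rho_{V,E}$, where $E$ is the first edge on the path from $V$ to $\UU$. If $V\in\UU$, write $V=gA_{Z_i}$ with $g\in A_{X\sm u}$. Let $\rho_V$ be the $g$-translate of $\rho_u^{Z_i}$ if $u\in Z_i$, and the identity retraction otherwise. By \eqref{eq:vdL} and (E1), this does not depend on $g$. Its target is $\GG(V)\cap\GG_{X\sm u}$.

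Let $E=gA_C$ be an edge of $\UU$, with $g\in A_{X\sm u}$. If $u\in C$, coherence shows that the retractions at both endpoints of $E$ restrict on $\GG(E)$ to the $g$-translate of $\rho_u^C$. If $u\notin C$, both restrict to the identity. Hence
\begin{equation}\label{eq:edge}
  \text{over an edge $E$ of $\UU$, the two retractions agree on $\GG(E)$ and their routes stay in $\GG(E)$.}
\end{equation}

Given a vertex $y$ of $\GG_X$, choose $V$ with $y\in\GG(V)$. Let $V_0,\dots,V_k=V$ be the shortest path from $\UU$ to $V$. Apply $\rho_{V_k},\dots,\rho_{V_0}$ in turn, and let $\rho_u^X(y)$ be the concatenated route.

There is a choice of $V$ only when $y$ lies in some $\GG(E)$. If $E\subseteq\UU$, the choice is immaterial by \eqref{eq:edge}. Otherwise the retraction at the endpoint of $E$ farther from $\UU$ gives $y$ a route of length zero, so again it is immaterial.

Condition (E1) follows from the construction. Every edge of $\GG_X$ lies in some $\GG(V)$, and this $V$ can be used for both its endpoints. Only translates of finitely many retractions occur, so Lemma~\ref{lem:composition} gives (E3).

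\smallskip
\noindent\emph{Regularity.}
Let $L_1$ and $L_2$ be the languages of labels of positive length of $\rho_t^{Z_1}$ and $\rho_s^{Z_2}$. When $u\in Z_i$, let $L_i'$ be the corresponding language of $\rho_u^{Z_i}$. We claim that the labels of positive length of $\rho_u^X$ are exactly the composable words $w_0w_1\cdots w_k$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w_0\in L_i'$ for some $i$ with $u\in Z_i$;
\item $w_1,w_2,\dots$ lie alternately in $L_{3-i}$ and $L_i$;
\item if $k\ge1$, a route with label $w_0$ is not contained in a translate of $\GG_C$.
\end{enumerate}
By (G2), a route of positive length lies in a translate of $\GG_C$ exactly when each of its steps does. So (iii) can be tested letter by letter, and the claim implies (E2).

Given $y\notin\GG_{X\sm u}$, choose $V$ as close to $\UU$ as possible, and let $E_j$ join $V_{j-1}$ to $V_j$. For $j\ge1$, the $j$th piece starts in $\GG(E_j)$. It ends outside $\GG(E_j)$: for $j<k$ it ends in $\GG(E_{j+1})$, and for $j=k$ we use the choice of $V$. So it has positive length. If $k\ge1$, the initial piece starts in $\GG_{X\sm u}$ and ends in $\GG(E_1)$, and these are disjoint by \eqref{eq:subtree}. This gives (i)--(iii).

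Conversely, take such a word. Lift it so that $w_0$ lifts to a route of $\rho_u^{Z_i}$, and put $V_0=A_{Z_i}$. If $k\ge1$, composability shows that this route ends at a vertex with support in $C$. That vertex lies in $\GG(E_1)$ for a unique edge $E_1$ at $V_0$. By (iii) and \eqref{eq:edge}, $E_1$ is not in $\UU$.

Let $V_1$ be the other endpoint of $E_1$. By Lemma~\ref{lem:recognition}, the next piece is a route of $\rho_{V_1,E_1}$. It has positive length, so it ends outside $\GG(E_1)$. The next edge $E_2$, if there is one, therefore differs from $E_1$. Continuing, we obtain a path that leaves $\UU$ without backtracking. The lifted word is thus the route of its last vertex.

\smallskip
\noindent\emph{Coherence.}
Let $u\in Y\subsetneq X$. If $Y\subseteq Z_i$ for some $i$, then $\rho_u^X=\rho_u^{Z_i}$ on $\GG_Y$, and induction applies.

Otherwise $s,t\in Y$, and $\{s,t\}$ is also the first pair in $Y$. By \eqref{eq:vdL}, the Bass--Serre tree used for $Y$ is identified with $\TT_Y$. We first show that
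\begin{equation}\label{eq:intersection}
  \TT_Y\cap\UU=\TT_{Y\sm u}.
\end{equation}
The left side is a subtree containing the right side. It therefore suffices to show that an edge $E$ of the left side with an endpoint in $\TT_{Y\sm u}$ belongs to $\TT_{Y\sm u}$. After translating by $A_{Y\sm u}$, we may assume this endpoint is $V=A_{Z_i}$.

By \eqref{eq:subtree} and (G3), $\GG(E)$ contains a vertex $y$ of $\GG_{Y\cap Z_i}$. By coherence for $Z_i$, the retraction $\rho_V$ sends $y$ into $\GG_{Y\sm u}$. By \eqref{eq:edge}, the image lies in $\GG(E)$. Now \eqref{eq:subtree} gives $E\subseteq\TT_{Y\sm u}$, which proves \eqref{eq:intersection}.

For $y\in\GG_Y$, choose $V=gA_{Z_i}$ with $g\in A_Y$ and $y\in g\GG_{Y\cap Z_i}$. The path from $V$ to $\UU$ lies in $\TT_Y$. By \eqref{eq:intersection}, it is the path from $V$ to $\TT_{Y\sm u}$. At each of its vertices, coherence for $Z_1$ and $Z_2$ shows that the retraction used for $X$ restricts to the one used for $Y$. Hence $\rho_u^X(y)=\rho_u^Y(y)$.
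\end{proof}

This is Theorem~C.

\section{Normal forms and the automatic structure}\label{sec:automatic}

\subsection{A criterion for automaticity}

\begin{criterion}[Successive retraction]\label{crit:automatic}
If $\GG$ has a coherent system of exact retractions on all subsets of $S$, then $A$ has an automatic structure with uniqueness in which every $A_X$ is rational.
\end{criterion}

\begin{proof}
Write $S=\{u_1,\dots,u_m\}$, and put $X_j=\{u_1,\dots,u_j\}$ and $\rho_j=\rho_{u_j}^{X_j}$. For a vertex $y$ of $\GG$, apply $\rho_m,\dots,\rho_1$ in turn. This gives a route $\rho(y)$ from $\GG_\varnothing$ to $y$. By Lemma~\ref{lem:composition}, adjacent vertices have uniformly close routes.

By Lemma~\ref{lem:recognition} and induction on $j$, the nonempty labels of these routes are the composable words $w_1\cdots w_m$ that begin at an orbit of empty support, and in which each $w_j$ is empty or is a label of $\rho_j$. These words form a regular language.

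Choose one vertex in each $A$-orbit, including all vertices of $\GG_\varnothing$. For a vertex $x$, let $\gamma(x)\in A$ be the unique element carrying the chosen vertex of its orbit to $x$. Evaluate the letter represented by $(x,x')$ as $\gamma(x)^{-1}\gamma(x')$. Fix a vertex $o\in\GG_\varnothing$, and let
\[
  L=\{\text{label of }\rho(go):g\in A\}.
\]
The language $L$ is regular, since we have only prescribed the orbit of the last vertex. If $\rho(go)=(x_0,\dots,x_k)$, then $\gamma(x_0)=1$, and the prefix of length $j$ of its label evaluates to $\gamma(x_j)$. In particular, $L$ maps bijectively onto $A$.

For each generator $a$, the distance from $go$ to $gao$ is independent of $g$. Their routes are therefore uniformly close. By (G1), vertices at bounded distance have images under $\gamma$ at bounded distance in $A$. This is the synchronous fellow traveller property.

Finally, let $X\subseteq S$ and $y\in\GG_{X\cap X_j}$. The route $\rho_j(y)$ stays in $\GG_X$: by coherence if $u_j\in X$, and because it has length zero otherwise. Hence $\rho(go)$ stays in $\GG_X$ for $g\in A_X$. Conversely, if each step of $\rho(go)$ lies in a translate of $\GG_X$, then (G2) keeps the whole route in $\GG_X$ and gives $g\in A_X$. Thus the words of $L$ representing $A_X$ are exactly those written in a certain subalphabet.
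\end{proof}

\subsection{Strand type and virtual braids}

\begin{theorem}[Artin groups of strand type]\label{thm:main}
Every Artin group of strand type has an automatic structure with uniqueness in which all standard parabolic subgroups are rational.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:complete} gives exact retractions on complete subsets. Theorem~\ref{thm:extension} extends them to all subsets, and Criterion~\ref{crit:automatic} applies.
\end{proof}

\begin{corollary}[Virtual braid groups]\label{cor:virtual}
For every $n\ge2$, the groups $\VB_n$ and $\VA[\mathsf B_n]$ and all their finite-index subgroups are automatic. This includes the pure virtual braid group. For fixed $n$, one can decide in time $O(\ell^2)$ whether a virtual braid word of length $\ell$ represents the identity, and whether it represents a classical braid.
\end{corollary}

\begin{proof}
A group is automatic if and only if a given finite-index subgroup is automatic \cite[Theorem~4.1.4]{ECHLPT}. The first assertions therefore follow from Proposition~\ref{prop:virtual} and Theorem~\ref{thm:main}.

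Given a virtual braid word, compute its image under $\VB_n\to\mathfrak S_n$, whose kernel is $\KVB_n$. If the image is nontrivial, the braid is neither trivial nor classical. Otherwise move the virtual generators to the right. In linear time this rewrites the word in the generators $\sigma_{ij}^{\pm1}$. In an automatic structure, normal forms can be computed in quadratic time \cite[Theorem~2.3.10]{ECHLPT}. The braid is trivial exactly when its normal form is empty. It is classical exactly when its normal form lies in the subalphabet of the standard parabolic subgroup $\Br_n$.
\end{proof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:virtual} together prove Theorem~A.

\begin{remark}[Scope]
The structure is one-sided: the combing arcs and the order of the retractions are fixed at the base point, and we do not prove biautomaticity. The constant in the quadratic bound depends on $n$, whereas Chterental's cubic bound is linear in $n$.
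\end{remark}

\appendix
\section{Regularity of the combing routes}\label{app:regular}

It remains to verify condition (E2) in Proposition~\ref{prop:complete}. The local description of combing sequences used here is the one underlying Mosher's automaton \cite{Mosher}.

\begin{proposition}[Finite-state description]\label{prop:regular}
Let $X$ be complete and $u\in X$. The routes \eqref{eq:route} obtained by combing along $e_u$ form a regular family.
\end{proposition}

\begin{proof}
The steps are bounded by Theorem~\ref{thm:sync}. Labels are unchanged by translation, so we may allow combing along any oriented arc in the $A_X$-orbit of $e_u$.

Consider sequences
\[
  (\delta_0,\kappa_0),\dots,(\delta_{N-1},\kappa_{N-1}),\ \delta_N\qquad(N\ge1),
\]
where $\kappa_i$ is a corner of a triangle of $\delta_i$. Call such a sequence \emph{admissible} if:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta_{i+1}$ is obtained from $\delta_i$ by flipping the side opposite $\kappa_i$;
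\item for $i<N-1$, the corner $\kappa_{i+1}$ is one of the two into which the new arc divides $\kappa_i$;
\item the last new arc $e$, oriented away from $\kappa_{N-1}$, lies in the $A_X$-orbit of $e_u$.
\end{enumerate}
A combing sequence, with its starting corners, is admissible.

Conversely, take an admissible sequence. The arc $e$ starts in $\kappa_{N-1}$ and crosses the opposite side. If it starts in $\kappa_{i+1}$ and crosses the opposite side, then inside the quadrilateral of the preceding flip it starts in $\kappa_i$ and crosses the flipped diagonal. By descending induction, the sequence is the combing of $\delta_0$ along $e$.

The group $A_X$ acts freely, with finitely many orbits, on pairs $(\delta,\kappa)$. Modulo $A_X$, admissible sequences are therefore the walks in a finite directed graph that end with an allowed final flip.

While reading such a walk, a finite automaton can record the direction of the previous slide and the current position of the mark. By Lemma~\ref{lem:termination}, a run is active exactly when the arc carrying its mark is moved during that run or later. The automaton guesses this at the start of each run. It verifies its guesses by storing, for each of the finitely many arcs, whether that arc must be moved again or must never be moved again. Thus the admissible walks, annotated with their ticks, form a regular language.

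By Lemma~\ref{lem:gaps}(c), the label of \eqref{eq:route} is obtained by reversing the annotated walk, cutting it at the ticks into blocks of bounded length, and replacing each block by the orbit of its pair of endpoints. Regular languages are closed under reversal and under such finite transductions.
\end{proof}

\end{document}
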